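\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{t_{\mathrm{crit}}}
\newcommand{\am}{\alpha_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}
\title{\bf Optimal rates in the Maxwell principle\\ for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
In [A Maxwell principle for generalized Orlicz balls, Ann. Inst. H. Poincar\'e Probab. Statist. 59(3) (2023), 1223--1247], Johnston and Prochno compared $k$ coordinates of a uniform random point of
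\[ B^N_{\phi,t}:=\Big\{s\in\R^N:\sum_{i=1}^N\phi(s_i)\le tN\Big\} \]
with a product Gibbs measure. For piecewise differentiable $\phi$ with finite level sets and $t\le\tc$, they stated a total variation bound $Ck/N$. We treat measurable $\phi$ without any regularity assumption. In the Gibbs phase we prove that the stronger bound $C(k/N)^2$ on the relative entropy holds if and only if $\phi$ satisfies an explicit Diophantine condition, which covers all potentials of Johnston and Prochno. Without this condition the total variation distance is $o(\sqrt{k/N})$ for $k=o(N)$, and no better bound is valid in general. Our estimates are uniform up to the critical point and describe the whole crossover. At $t=\tc$, under a fourth moment assumption, the distance is asymptotic to $\frac2\pi\arcsin\sqrt{k/N}$, which corrects the rate previously stated there.
\end{abstract}

\section{Introduction}

\subsection{The Maxwell principle}
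The Maxwell principle says that a few coordinates of a random point on a high-dimensional Euclidean sphere are almost independent Gaussians. Diaconis and Freedman \cite{DF} proved that the total variation error for $k$ out of $N$ coordinates is $O(k/N)$. Versions for $\ell_p^N$ spheres are due to Rachev and R\"uschendorf \cite{RR} and to Naor and Romik \cite{NR}.

Johnston and Prochno \cite{JP} extended the principle to the generalized Orlicz balls $B^N_{\phi,t}$, where $\phi:\R\to[0,\infty]$ is piecewise differentiable with finite level sets. Let $\mu^{N\to k}_{\phi,t}$ be the density of the first $k$ coordinates of a uniform point of $B^N_{\phi,t}$. Let $\tc$ be the average of $\phi$ over $D_\phi:=\{\phi<\infty\}$, with $\tc:=\infty$ if $D_\phi$ has infinite Lebesgue measure. Theorem A of \cite{JP} states that, for a suitable Gibbs density $\gamma_t$,
\begin{equation}\label{eq:JP}
\Delta_{N,k}(t):=\int_{\R^k}\big|\mu^{N\to k}_{\phi,t}-\gamma_t^{\otimes k}\big|\le
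\begin{cases} Ck/N &: t\le\tc,\\ Ce^{-cN} &: t>\tc,\end{cases}
\end{equation}
with constants depending on $\phi$ and $t$. (Statements of \cite{JP} are quoted from the arXiv version.) The purpose of this paper is to find the true rate when $\phi$ is merely measurable, and to follow it as $t$ approaches $\tc$. We also study the relative entropy
\[ H_{N,k}(t):=\int_{\R^k}\mu^{N\to k}_{\phi,t}\log\frac{\mu^{N\to k}_{\phi,t}}{\gamma_t^{\otimes k}}, \]
which controls total variation through Pinsker's inequality $\Delta_{N,k}^2\le 2H_{N,k}$.

\subsection{A brief statement of our main results}
Suppose for this outline that $e^{-\beta\phi}$ is integrable for every $\beta>0$.
\begin{itemize}
\item For $t<\tc$ and every measurable $\phi$, we have $ck/N\le\Delta_{N,k}\le C(k/N+\eps_N\sqrt{k/N})$ when $k\ge2$ and $N$ is large. Here $\eps_N\to0$ is explicit and measures how close the values of $\phi$ are to lying in a lattice.
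\item The quantity $\eps_N$ is the right one. In particular, $H_{N,k}=O(k^2/N^2)$ holds throughout $(0,\tc)$ exactly when $\eps_N=O(N^{-1/2})$ does. The first bound in \eqref{eq:JP} holds below $\tc$ if $\phi$ takes the three values $0,1,\sqrt2$, and fails if it takes the values $0,1,e$.
\item As $t$ increases to $\tc$, the rate changes from $k/N$ to $\sqrt{k/N}$. A single Gaussian formula gives the asymptotics in the whole range.
\end{itemize}

\subsection{Main results}
\begin{df}
A \emph{potential} is a measurable function $\phi:\R\to[0,\infty]$ with essential infimum zero, not almost everywhere constant on $D_\phi$, such that $Z(\alpha):=\int_{D_\phi}e^{\alpha\phi(s)}\dint s$ is finite for some $\alpha\in\R$. We call it \emph{regular} if, as in \cite{JP}, it is piecewise differentiable and $\{\phi=y\}$ is finite for each $y<\infty$.
\end{df}

Let $\am:=\sup\{\alpha:Z(\alpha)<\infty\}$. On $(-\infty,\am)$ the function $W:=(\log Z)'$ is smooth, has positive derivative, and tends to $0$ at $-\infty$. Put
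\[ \alpha_*:=\min(0,\am),\qquad t_*:=\lim_{\alpha\uparrow\alpha_*}W(\alpha)\in(0,\infty]. \]
By monotone convergence, $t_*=\tc$ if $\am\ge0$, and $Z(\alpha_*)<\infty$ if $t_*<\infty$. Define $\beta_t\ge0$ by $W(-\beta_t)=t$ for $0<t<t_*$, and $\beta_t:=-\alpha_*$ for $t\ge t_*$. The Gibbs density is
\[ \gamma_t(s):=e^{-\beta_t\phi(s)}\ind_{D_\phi}(s)/Z(-\beta_t). \]
For $t\le t_*$ the mean of $\phi$ under $\gamma_t$ is $t$, and we write $\sigma_t^2$ for its variance. A compact interval $[t_0,t_1]\subset(0,t_*]$ is \emph{admissible} if $\int\phi^4\gamma_{t_1}<\infty$. This is automatic if $t_1<t_*$ or $\am>0$.

Our results involve two quantities. The first is arithmetic. Set
\[ f_t(u):=\int_{D_\phi} e^{iu(\phi(s)-t)}\gamma_t(s)\dint s,\qquad \psi_t(u):=1-|f_t(u)|^2 . \]
We call $\phi$ \emph{lattice} if $\phi\in d\Z$ almost everywhere on $D_\phi$ for some $d>0$. Otherwise $\psi_t(u)>0$ for all $u\neq0$. For real $N\ge1$ define
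\begin{equation}\label{eq:eps}
\eps_N(t):=\max_{u\ge1}\frac1{u\sqrt{1+N\psi_t(u)}}\quad\text{if $\phi$ is not lattice},\qquad \eps_N(t):=\frac1{\sqrt N}\quad\text{if $\phi$ is lattice}.
\end{equation}
Then $(2N)^{-1/2}\le\eps_N(t)\le1$ and $\eps_N(t)\to0$ for every potential.

\begin{df}
A potential is \emph{Diophantine at $t$} if it is lattice or $\liminf_{u\to\infty}u^2\psi_t(u)>0$. Equivalently, $\eps_N(t)=O(N^{-1/2})$.
\end{df}

Regular potentials and finite Orlicz functions are Diophantine at every $t$; see Lemma \ref{lem:regular}.

The second quantity is Gaussian. Let $G$ be standard Gaussian with density $\rho$. For $b\ge0$ let $\Xi_b$ be independent of $G$, with density proportional to $e^{-by}\rho(y)$ on $(0,\infty)$, and let $\Xi_\infty:=0$. For $\theta\in(0,1)$, let $Q(\theta,b)$ be the $L^1$ distance between the densities of $G$ and $\sqrt{1-\theta}\,G-\sqrt\theta\,\Xi_b$. We show in Lemma \ref{lem:gauss} that, for $\theta$ bounded away from $1$,
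\begin{equation}\label{eq:Q}
Q(\theta,b)\asymp\theta+\frac{\sqrt\theta}{1+b},\qquad Q(\theta,0)=\frac2\pi\arcsin\sqrt\theta,\qquad \lim_{\theta\to0}\frac{Q(\theta,\infty)}{\theta}=\sqrt{\frac2{\pi e}} .
\end{equation}

\begin{thmalpha}\label{thm:A}
Let $\phi$ be a potential, let $[t_0,t_1]$ be admissible and let $\eta\in(0,1)$. There are constants $c,C,N_0\in(0,\infty)$ such that the following holds for all $t\in[t_0,t_1]$, $N\ge N_0$ and $1\le k\le(1-\eta)N$. With $Q:=Q(k/N,\beta_t\sigma_t\sqrt N)$,
\begin{equation}\label{eq:A1}
|\Delta_{N,k}(t)-Q|\le C\Big(\frac Q{\sqrt k}+\eps_N(t)\sqrt{\frac kN}\Big),\qquad
H_{N,k}(t)\le C\Big(Q^2+\eps_N(t)^2\frac kN\Big),
\end{equation}
and $\Delta_{N,k}(t)\ge ck/N$ if $k\ge2$. If moreover $\phi$ is Diophantine at $t_0$, then uniformly in the same range $\Delta_{N,k}(t)=(1+O(k^{-1/2}))\,Q$, and for $k\ge2$
\begin{equation}\label{eq:A2}
\Delta_{N,k}(t)\asymp\sqrt{H_{N,k}(t)}\asymp\frac kN+\frac{\sqrt k}{\sqrt N+\beta_tN}.
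\end{equation}
\end{thmalpha}

Since $\Delta_{N,k}$ is at most $2$ and increases with $k$, the bounds on its order extend to all $k\le N$. In particular, for every potential and every $t<t_*$, we have $\Delta_{N,k}(t)\to0$ if and only if $k=o(N)$.

When $t_1=\tc$ we have $\beta_t\asymp\tc-t$, so \eqref{eq:A2} describes the approach to the critical point. At that point, every potential with $|D_\phi|<\infty$ and $\int_{D_\phi}\phi^4<\infty$ satisfies
\[ \Delta_{N,k}(\tc)=\Big(1+O\big(k^{-1/2}+\eps_N(\tc)\big)\Big)\frac2\pi\arcsin\sqrt{\frac kN},\qquad k\le(1-\eta)N. \]
Hence the endpoint $t=\tc$ has to be excluded from \eqref{eq:JP}, even for $\phi(s)=s$ on $D_\phi=[0,1]$.

Our second theorem is a converse to \eqref{eq:A1}. A \emph{rate} is a non-increasing function $a:[1,\infty)\to(0,\infty)$ such that $\sqrt x\,a(x)$ is non-decreasing. Examples are $x^{-p}$ for $0\le p\le1/2$, and $x\mapsto\eps_x(t)$. By Theorem \ref{thm:A}, if $t<t_*$ and $\eps_N(t)=O(a(N))$, then $H_{N,1}(t)=O(a(N)^2/N)$.

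\begin{thmalpha}\label{thm:B}
Let $\phi$ be a potential, $0<t'<t_*$, and let $a$ be a rate with $\limsup_N\eps_N(t')/a(N)=\infty$. Then for almost every $t\in(0,t')$,
\[ \limsup_{N\to\infty}\ \min_{1\le k\le N}\frac{H_{N,k}(t)}{a(N)^2\,k/N}=\infty . \]
Consequently, for every potential the following are equivalent.
\begin{enumerate}
\item $\phi$ is Diophantine at every $t<t_*$.
\item For every $t<t_*$ there is a constant $C$ with $H_{N,k}(t)\le C(k/N)^2$ whenever $k\le N/2$.
\item $H_{N,1}(t)=O(N^{-2})$ for almost every $t<t_*$.
\end{enumerate}
\end{thmalpha}

The obstruction is also visible in total variation. Write $\langle x\rangle$ for the distance from $x$ to $\Z$, and recall that $\xi$ is badly approximable if $\inf_{q\in\N}q\langle q\xi\rangle>0$.

\begin{cor}\label{cor:three}
For $\xi>1$, let $\phi$ equal $0$, $1$, $\xi$ on $[0,1)$, $[1,2)$, $[2,3)$ respectively, and $\infty$ elsewhere.
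\begin{enumerate}
\item If $\xi$ is rational or badly approximable, then $\Delta_{N,k}(t)\le C(\xi,t)k/N$ for all $t<\tc$ and $k\le N$. For every other $\xi$, $\limsup_NN\Delta_{N,1}(t)=\infty$ for almost every $t<\tc$.
\item For every rate $a$ tending to zero there is a $\xi$ such that $\limsup_N\sqrt N\Delta_{N,1}(t)/a(N)=\infty$ for almost every $t<\tc$.
\end{enumerate}
\end{cor}

The last theorem covers the remaining values of $t$ and needs no moment assumption. Note that $t_*<\tc=\infty$ can occur when $\am<0$. For $t>t_*$ no Gibbs density then gives $\phi$ the mean $t$, a possibility that is missed in \cite[Lemma 1.3]{JP}.

\begin{thmalpha}\label{thm:C}
Let $\phi$ be a potential with $t_*<\infty$, and let $t\ge t_*$.
\begin{enumerate}
\item If $\am\ge0$, then $H_{N,k}(t)\le C(\phi)k/N$ for all $k\le N$. For $t>\tc$, the exponential bound in \eqref{eq:JP} holds if and only if $\am>0$.
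\item If $\am<0$, then $H_{N,k}(t)\to0$ for each fixed $k$. This convergence may be arbitrarily slow: for every rate $a$ tending to zero there is a regular potential with $\am=-1$, $t_*<2$ and $\limsup_N\Delta_{N,1}(3)/a(N)=\infty$.
\end{enumerate}
\end{thmalpha}

\subsection{Further discussion}
The profile $Q(\theta,\infty)$ and the constant $\sqrt{2/(\pi e)}$ go back to Diaconis and Freedman \cite{DF2}, who condition on the exact value of a sum under smoothness assumptions. Their theorem is the basis of the fine estimates in \cite{JP}. Csisz\'ar \cite{Cs} proved the Gibbs conditioning principle by entropy methods, and the convergence in Theorem \ref{thm:C}(2) follows his argument. Dembo and Zeitouni \cite{DZ96} allowed growing blocks, up to $k=o(N)$ under additional hypotheses. For level surfaces of smooth potentials, Johnson \cite{Jo} obtained the entropy bound $\log\frac N{N-k}+O(N^{-1/2})$. The order $(k/N)^2$ is known for mean field Gibbs measures from work of Lacker \cite{La}. We use the exponential tilting that Kabluchko and Prochno \cite{KP} and Barthe and Wolff \cite{BW} applied to volumes of Orlicz balls. The latter paper also proves a Maxwell principle for convex $\phi$ and $k=o(\sqrt N)$, with $t$ varying on the scale $N^{-1/2}$.

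On the arithmetic side, the closest work is that of Bobkov \cite{Bo}. He characterizes polynomial error rates in the Edgeworth expansion, up to logarithmic factors, by the decay of $1-|f(u)|$. An exact criterion requires a bound without such factors, which Lemma \ref{lem:edge} provides by a level set argument in the spirit of Hal\'asz \cite{Ha}. That lemma also improves the bound $O(\sqrt{\log n}/n)$ of \cite[Corollary 7.2]{Bo} to $O(1/n)$.

The main idea for Theorem \ref{thm:A} is as follows. An Edgeworth expansion determines the density $\mu^{N\to k}_{\phi,t}/\gamma_t^{\otimes k}$ only up to an error $\eps_N$, which is much too large when $k$ is small. We therefore use it for a marginal of dimension proportional to $N$, and only then integrate down to $k$ coordinates. The error is a symmetric function, so an inequality of Hoeffding \cite{Ho} reduces its standard deviation by a factor of order $\sqrt{k/N}$. For Theorem \ref{thm:B} we show that a frequency at which $|f_t|$ is too close to $1$ makes the first marginal oscillate as the radius of the ball varies.

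Two questions remain open. We do not know whether ``almost every'' can be replaced by ``every'' in Theorem \ref{thm:B}. Also, we prove its analogue in total variation only for potentials with finitely many values.

\subsection{Overview}
\begin{itemize}
\item Section \ref{sec:tools} collects facts on potentials and likelihood ratios.
\item Section \ref{sec:edge} analyses the Gaussian model and proves the Edgeworth bound.
\item Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} respectively.
\end{itemize}

\section{Potentials, likelihood ratios and projections}\label{sec:tools}

In Sections \ref{sec:tools}--\ref{sec:A} we fix $\phi$, $\eta$ and an admissible interval $[t_0,t_1]\ni t$. All constants depend only on $\phi,\eta,t_0,t_1$, and we often omit $t$ from the notation. Let $X_1,X_2,\dots$ be independent with density $\gamma_t$, and set
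\[ Y_i:=\phi(X_i)-t,\qquad S_n:=Y_1+\dots+Y_n,\qquad \mathcal F_k:=\sigma(X_1,\dots,X_k). \]
We write $Y,Y'$ for independent copies of $Y_1$, and $\sd(F):=\|F-\E F\|_2$.

\subsection{Potentials and characteristic functions}

\begin{lemma}\label{lem:basic}
We have $\sigma_t\ge c$, $\E Y^4\le C$, $\psi_t\ge c\psi_{t_0}$ and $\eps_N(t)\le C\eps_N(t_0)$. Moreover,
\begin{equation}\label{eq:subadd}
\psi(u\pm v)\le2\psi(u)+2\psi(v).
\end{equation}
If $\phi$ is not lattice, then $\psi(u)\ge cu^2$ for $|u|\le1$. If $\phi$ is lattice with maximal span $d$, then $\psi(u)\ge c\langle ud/2\pi\rangle^2$ for all $u$.
\end{lemma}
\begin{proof}
Since $\beta_{t_1}\le\beta_t\le\beta_{t_0}$ and $\phi\ge0$, we have $c\gamma_{t_0}\le\gamma_t\le C\gamma_{t_1}$. The first assertions and \eqref{eq:subadd} follow from this and the identities
\[ \sigma^2=\tfrac12\E(Y-Y')^2,\qquad \psi(u)=\E[1-\cos u(Y-Y')]=\tfrac12\|e^{iu(Y-Y')}-1\|_2^2 . \]
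It is enough to check the last two bounds at $t_0$. There $\psi(u)\sim\sigma^2u^2$ as $u\to0$. In the non-lattice case $\psi$ has no other zero. In the lattice case it has period $2\pi/d$ and vanishes only at multiples of the period.
\end{proof}

\begin{lemma}\label{lem:regular}
If $\phi$ has a finite non-zero derivative on a set of positive measure, then $\liminf_{u\to\infty}\psi_t(u)>0$. This applies to regular potentials and to finite convex potentials.
\end{lemma}
\begin{proof}
The set in question is a countable union of sets on each of which $|\phi(s)-\phi(s')|\ge\delta|s-s'|$ for some $\delta>0$. It therefore meets the preimage of any null set in a null set. Hence the law of $Y$ has a non-zero absolutely continuous part, and the Riemann--Lebesgue lemma gives $\limsup_{u\to\infty}|f(u)|<1$. For the last claim, a function that is convex or everywhere differentiable on an open interval is constant there if its derivative vanishes almost everywhere; see \cite[Theorem 7.21]{Ru} for the second case.
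\end{proof}

\subsection{Likelihood ratios}
Let $w_\beta(x):=e^{\beta x}\ind_{\{x\le0\}}$. With respect to $\gamma_t^{\otimes N}$, the uniform distribution on $B^N_{\phi,t}$ has density $R_N:=w_\beta(S_N)/\E w_\beta(S_N)$. Its $k$-dimensional marginal has density $R_k:=\E[R_N|\mathcal F_k]$, so that
\begin{equation}\label{eq:DH}
\Delta_{N,k}=\E|R_k-1|,\qquad H_{N,k}=\E[R_k\log R_k]\le\Var R_k .
\end{equation}

A small randomization lets us treat lattice and non-lattice potentials together. In the non-lattice case put $V:=0$. In the lattice case, with maximal span $d$, put $\varrho:=tN-d\lfloor tN/d\rfloor$ and let $V$ be uniform on $(\varrho-d,\varrho)$ and independent of the $X_i$. Since $S_N+\varrho\in d\Z$, the events $\{S_N\le0\}$ and $\{S_N+V\le0\}$ coincide almost surely. Thus $w_\beta(S_N+V)=e^{\beta V}w_\beta(S_N)$, and in both cases
\begin{equation}\label{eq:Rk}
R_k=\frac{h_{N-k}(S_k)}{h_N(0)},\qquad\text{where}\quad h_n(x):=\E w_\beta(x+S_n+V).
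\end{equation}

\subsection{Projections of symmetric functions}

\begin{lemma}[Hoeffding \cite{Ho}]\label{lem:hoeff}
If $F$ is a symmetric square integrable function of $X_1,\dots,X_m$ and $k\le m$, then $\Var\E[F|\mathcal F_k]\le\frac km\Var F$.
\end{lemma}
\begin{proof}
Let $\E_i$ denote integration over $X_i$, and put $F_A:=\prod_{i\in A}(1-\E_i)\prod_{i\notin A}\E_iF$ for $A\subseteq\{1,\dots,m\}$. These functions are orthogonal and sum to $F$. Those with $A\subseteq\{1,\dots,k\}$ sum to $\E[F|\mathcal F_k]$. By symmetry $v_l:=\E F_A^2$ depends only on $l=|A|$. The two variances are thus $\sum_{l\ge1}\binom klv_l$ and $\sum_{l\ge1}\binom mlv_l$, and $\binom kl\le(k/m)^l\binom ml$.
\end{proof}

\section{The Gaussian model and a quantitative Edgeworth expansion}\label{sec:edge}

\subsection{The Gaussian model}
Let $\rho_v$ be the centered Gaussian density of variance $v$. For $b\in[0,\infty)$ put $\kappa(b):=\E w_b(G)$ and
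\[ g_v(x):=\frac{\E w_b(x+\sqrt vG)}{\kappa(b)}=\frac1{\kappa(b)}\int_0^\infty e^{-by}\rho_v(x+y)\dint y . \]
We use two elementary estimates. For fixed $j\ge0$, for $v\in[\eta,1]$ and for bounded integrable $F$,
\begin{equation}\label{eq:elem}
\int_0^\infty y^je^{-by}\rho_v(y)\dint y\asymp\frac1{(1+b)^{j+1}},\qquad
\Big|\int_0^\infty e^{-by}F(x+y)\dint y\Big|\le\frac{\|F\|_1+\|F\|_\infty}{1+b}.
\end{equation}
In particular $\kappa(b)\asymp(1+b)^{-1}$ and $\E\Xi_b^j\asymp(1+b)^{-j}$.

\begin{lemma}\label{lem:gauss}
The following hold uniformly in $b\ge0$, $v\in[\eta,1]$ and $0<\theta\le1-\eta$.
\begin{enumerate}
\item $\|g_v^{(j)}\|_\infty\le C$ for $0\le j\le5$, and $|g_v'(0)|\le C/(1+b)$. Also $g_1(0)=1$, $g_1'(0)=-\E\Xi_b$ and $g_1''(0)=\E\Xi_b^2-1$.
\item The function $\Gamma(z):=g_{1-\theta}(\sqrt\theta z)$ satisfies $\E\Gamma(G)=1$ and $\E|\Gamma(G)-1|=Q(\theta,b)$.
\item The relations \eqref{eq:Q} hold, and $|\Gamma'(z)|\le CQ(\theta,b)(1+|z|)$.
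\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, differentiate under the integral and use \eqref{eq:elem}.

For the second, let $G'$ be an independent copy of $G$ and $B:=\sqrt\theta G+\sqrt{1-\theta}G'$. Reweight the probability measure by $w_b(B)/\kappa(b)$. Then $G$ has density $\Gamma\rho$ and $-B$ has the law of $\Xi_b$. Moreover $G=\sqrt\theta B+\sqrt{1-\theta}G''$, where $G''$ is standard Gaussian and independent of $B$ under both measures. So $\Gamma\rho$ is the density appearing in the definition of $Q$.

For the third, Taylor expansion and dominated convergence give, as $\theta\to0$,
\[ Q(\theta,\infty)=\E\Big|(1-\theta)^{-1/2}e^{-\frac{\theta G^2}{2(1-\theta)}}-1\Big|\sim\frac\theta2\E|1-G^2|=\theta\sqrt{\frac2{\pi e}} . \]
By continuity and positivity, $Q(\theta,\infty)\asymp\theta$. Translating $\rho_v$ by $x$ changes it by at most $|x|/\sqrt v$ in $L^1$, so
\[ |Q(\theta,b)-Q(\theta,\infty)|\le C\sqrt\theta\,\E\Xi_b\le C\sqrt\theta/(1+b). \]
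Comparing the masses of the negative half-line gives
\[ Q(\theta,b)\ge\P(0\le G\le\sqrt\theta\,\Xi_b)\ge c\sqrt\theta\,\E\min(\Xi_b,1)\ge c\sqrt\theta/(1+b). \]
These three estimates yield the first relation in \eqref{eq:Q}. For $b=0$ we have $|\Gamma(z)-1|=\P(\sqrt{1-\theta}|G'|\le\sqrt\theta|z|)$, so rotation invariance of $(G,G')$ gives the arcsine formula. Finally, $|\Gamma'(z)|\le C(\sqrt\theta/(1+b)+\theta|z|)$ by the first point.
\end{proof}

\subsection{The Edgeworth expansion}

\begin{lemma}\label{lem:edge}
Let $U:=V-\E V$ and $p_n(z):=\rho(z)\big(1+\frac{\E Y^3}{6\sigma^3\sqrt n}(z^3-3z)\big)$. For all $n\ge1$,
\[ \sup_z\Big|\P(S_n+U\le z\sigma\sqrt n)-\int_{-\infty}^zp_n(y)\dint y\Big|\le\frac{C\eps_n}{\sqrt n}. \]
\end{lemma}
\begin{proof}
Put $T:=1/\eps_n\ge1$ and $e_n(u):=e^{-n\sigma^2u^2/2}(1+n(iu)^3\E Y^3/6)$. By Esseen's smoothing inequality \cite[XVI.3, Lemma 2]{Fe}, the supremum is at most
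\[ \frac2\pi\int_0^T\big|f(u)^n\E e^{iuU}-e_n(u)\big|\frac{\dint u}u+\frac{24\|p_n\|_\infty}{\pi\sigma\sqrt n\,T}. \]
The last term has the required order. Near zero, $\log f(u)=-\sigma^2u^2/2+(iu)^3\E Y^3/6+O(u^4)$ and $\E e^{iuU}=1+O(u^2)$. Using $|e^z-1-z|\le|z|^2e^{|z|}$, we find a constant $\delta\in(0,1]$ such that
\[ |f(u)^n\E e^{iuU}-e_n(u)|\le C(u^2+nu^4+n^2u^6)e^{-cnu^2},\qquad 0\le u\le\delta . \]
So $[0,\delta]$ contributes $O(1/n)$. The contribution of $e_n$ on $[\delta,\infty)$ is exponentially small. Since $|f|^n\le e^{-n\psi/2}$ and $1/n\le C\eps_n/\sqrt n$, it remains to prove that
\begin{equation}\label{eq:high}
\int_\delta^Te^{-n\psi(u)/2}\,|\E e^{iuU}|\frac{\dint u}u\le\frac{C\eps_n}{\sqrt n}.
\end{equation}

In the lattice case $|\E e^{iuU}|=|\sin(ud/2)|/(ud/2)\le C\langle ud/2\pi\rangle/u$. By Lemma \ref{lem:basic} the integral is at most $C\sum_{j\ge1}j^{-2}\int_\R|v|e^{-cnv^2}\dint v\le C/n$.

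In the non-lattice case the interval $[\delta,1]$ contributes at most $Ce^{-cn}$. For $\lambda\in\N$ set
\[ A_\lambda:=\{u\in[1,T]:n\psi(u)\le\lambda\},\qquad \ell:=T/\sqrt{5\lambda}. \]
By \eqref{eq:eps}, every $v\ge1$ with $n\psi(v)\le4\lambda$ satisfies $v\ge\ell$. In particular $A_\lambda\subset[\ell,T]$. Suppose that two points of $A_\lambda$ are at distance $v<\ell$. Then $n\psi(v)\le4\lambda$ by \eqref{eq:subadd}, hence $v<1$, and so $v\le C\sqrt{\lambda/n}$ by Lemma \ref{lem:basic}. Thus $A_\lambda$ meets each interval $[j\ell,(j+1)\ell)$ in a set of measure at most $C\sqrt{\lambda/n}$, and
\[ \int_{A_\lambda}\frac{\dint u}u\le\sum_{1\le j\le\sqrt{5\lambda}}\frac{C\sqrt{\lambda/n}}{j\ell}\le C\lambda^{3/2}\frac{\eps_n}{\sqrt n}. \]
On $[1,T]$ we have $e^{-n\psi/2}\le\sum_{\lambda\ge1}e^{-(\lambda-1)/2}\ind_{A_\lambda}$. Summing over $\lambda$ proves \eqref{eq:high}.
\end{proof}

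From now on $b:=\beta\sigma\sqrt N$, so that $w_\beta(x)=w_b(x/(\sigma\sqrt N))$.

\begin{lemma}\label{lem:local}
For $\eta N\le n\le N$ and all $x\in\R$,
\[ \Big|\frac{h_n(x)}{\kappa(b)}-g_{n/N}\Big(\frac x{\sigma\sqrt N}\Big)\Big|\le C\eps_N . \]
\end{lemma}
\begin{proof}
The function $w_\beta=\int_0^1\ind_{\{w_\beta>s\}}\dint s$ is an average of indicators of intervals. Lemma \ref{lem:edge} therefore gives
\[ h_n(x)=\int_\R w_b\Big(\frac{x+\E V}{\sigma\sqrt N}+\sqrt{\frac nN}\,z\Big)p_n(z)\dint z+O\Big(\frac{\eps_n}{\sqrt n}\Big). \]
Divide by $\kappa(b)\ge c/\sqrt N$. Since $\eps_n\le\sqrt{N/n}\,\eps_N$, the error becomes $O(\eps_N)$. The cubic term of $p_n$ contributes $O(N^{-1/2})$ by \eqref{eq:elem}. The main term is $g_{n/N}((x+\E V)/(\sigma\sqrt N))$. Removing the bounded shift $\E V$ costs $O(N^{-1/2})$ by Lemma \ref{lem:gauss}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

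Write $\theta:=k/N$ and $\bar S_j:=S_j/(\sigma\sqrt N)$. Let $m:=\lfloor(1-\eta)N\rfloor\ge k$ and $g:=g_{1-m/N}$. The proof has three steps. We first compare $R_k$ with its Gaussian counterpart in $L^2$, then deduce \eqref{eq:A1}, and finally prove the lower bounds.

\subsection{Step 1}
By Lemma \ref{lem:basic}, $\eps_N(t)\to0$ uniformly on $[t_0,t_1]$. Lemma \ref{lem:local} gives $h_N(0)/\kappa(b)=1+O(\eps_N)$. So for $N\ge N_0$, by \eqref{eq:Rk} and Lemma \ref{lem:local} again,
\begin{equation}\label{eq:Rm}
R_m=g(\bar S_m)+F,\qquad |F|\le C\eps_N,
\end{equation}
where $F$ is a symmetric function of $X_1,\dots,X_m$. In particular $R_m\le C$.

Next we use Lindeberg's method, replacing the summands of $\bar S_j$ one at a time by Gaussians of variance $1/N$. For $l\le2$, each replacement changes $\E g^{(l)}(x+\bar S_j)$ by at most $C\|g^{(l+3)}\|_\infty N^{-3/2}$. Hence
\begin{equation}\label{eq:lind}
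\sup_x\big|\E g^{(l)}(x+\bar S_j)-g^{(l)}_{1-(m-j)/N}(x)\big|\le CN^{-1/2},\qquad j\le m,\ l\le2 .
\end{equation}
Put $D(x):=\E g(x+\bar S_{m-k})-g_{1-\theta}(x)$. Conditioning \eqref{eq:Rm} on $\mathcal F_k$ gives
\[ R_k=g_{1-\theta}(\bar S_k)+D(\bar S_k)+\E[F|\mathcal F_k]. \]
By \eqref{eq:lind}, $\|D'\|_\infty\le CN^{-1/2}$, so $\sd(D(\bar S_k))\le C\sqrt{\theta/N}$. By Lemma \ref{lem:hoeff}, $\sd(\E[F|\mathcal F_k])\le C\eps_N\sqrt\theta$. With $Z_k:=S_k/(\sigma\sqrt k)$ and $\Gamma$ as in Lemma \ref{lem:gauss}, we have shown that
\begin{equation}\label{eq:master}
\sd\big(R_k-\Gamma(Z_k)\big)\le C\eps_N\sqrt\theta .
\end{equation}

\subsection{Step 2}
The bound on $\Gamma'$ and $\E Z_k^4\le C$ give $\sd(\Gamma(Z_k))\le\|\Gamma(Z_k)-\Gamma(0)\|_2\le CQ$. Together with \eqref{eq:DH} and \eqref{eq:master}, this proves the entropy bound in \eqref{eq:A1}.

The non-uniform Berry--Esseen inequality \cite[Chapter V]{Pe} states that, with an absolute constant $A$,
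\[ |\P(Z_k\le z)-\P(G\le z)|\le\frac{A\,\E|Y|^3}{\sigma^3\sqrt k\,(1+|z|)^3}. \]
Integrating by parts, we get $|\E L(Z_k)-\E L(G)|\le CQ/\sqrt k$ for every locally Lipschitz $L$ with $|L'(z)|\le CQ(1+|z|)$. The choices $L=\Gamma$ and $L=|\Gamma-1|$ give
\[ \E\Gamma(Z_k)=1+O(Q/\sqrt k),\qquad \E|\Gamma(Z_k)-1|=Q+O(Q/\sqrt k). \]
Since $\E R_k=1$, \eqref{eq:master} shows that $\Delta_{N,k}=\E|\Gamma(Z_k)-\E\Gamma(Z_k)|+O(\eps_N\sqrt\theta)$. This completes the proof of \eqref{eq:A1}.

\subsection{Step 3}
Let $\tau_i:=\ind_{\{Y_i>0\}}-\P(Y>0)$ and $\omega:=\E[\tau_1Y_1]/\sigma=\E|Y|/(2\sigma)$. H\"older's inequality and Lemma \ref{lem:basic} give $\omega\ge c$. The products of $l$ distinct variables among $\tau_1,\dots,\tau_m$ are orthogonal and have norm at most $1$. By Bessel's inequality, every symmetric function $F_0$ of $X_1,\dots,X_m$ therefore satisfies
\begin{equation}\label{eq:bessel}
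|\E[F_0\tau_1\cdots\tau_l]|\le\binom ml^{-1/2}\|F_0\|_2 .
\end{equation}
Put $r_l:=\E[R_m\tau_1\cdots\tau_l]$. For $l\in\{1,2\}$, expand $g(\bar S_m)$ to order $l$ around $\bar S_m-\bar S_l$. Among the monomials of degree at most $l$ in $Y_1,\dots,Y_l$, only $Y_1\cdots Y_l$ is not orthogonal to $\tau_1\cdots\tau_l$. Hence
\[ \E[g(\bar S_m)\tau_1\cdots\tau_l]=\omega^lN^{-l/2}\,\E g^{(l)}(\bar S_m-\bar S_l)+O(N^{-(l+1)/2}). \]
The expectation on the right equals $\E g^{(l)}(\bar S_m)+O(N^{-1/2})=g_1^{(l)}(0)+O(N^{-1/2})$ by \eqref{eq:lind}. Applying \eqref{eq:bessel} to the error $F$ in \eqref{eq:Rm}, we obtain
\begin{equation}\label{eq:r12}
r_1=\frac\omega{\sqrt N}\big(-\E\Xi_b+O(\eps_N)\big),\qquad r_2=\frac{\omega^2}N\big(\E\Xi_b^2-1+O(\eps_N)\big).
\end{equation}

Now consider the test function $\Pi:=\prod_{j\le k}(1+i\tau_j/\sqrt k)$. It satisfies $|\Pi|\le\sqrt e$ and
\[ \E[(R_k-1)\Pi]=\sum_{l=1}^ki^l\binom klk^{-l/2}r_l . \]
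By \eqref{eq:bessel} and $R_m\le C$, the $l$-th term has modulus at most $C(k/m)^{l/2}/\sqrt{l!}$. Taking imaginary and real parts gives
\begin{equation}\label{eq:low}
\sqrt e\,\Delta_{N,k}\ge\sqrt k\,|r_1|-C\theta^{3/2},\qquad \sqrt e\,\Delta_{N,k}\ge\frac{k-1}2|r_2|-C\theta^2 .
\end{equation}
Since $\E\Xi_b^2\le C(\E\Xi_b)^2$, either $\E\Xi_b\ge c$ or $\E\Xi_b^2\le1/2$. So for large $N_0$, \eqref{eq:r12} and \eqref{eq:low} give $\Delta_{N,k}\ge c\theta$ for $2\le k\le\theta_0N$, with a constant $\theta_0>0$. Monotonicity in $k$ extends this to all $k\ge2$.

Finally, suppose that $\phi$ is Diophantine at $t_0$. Then $\eps_N(t)\le CN^{-1/2}$ by Lemma \ref{lem:basic}, so $\eps_N\sqrt\theta\le C\theta/\sqrt k\le CQ/\sqrt k$. Hence \eqref{eq:A1} gives $\Delta_{N,k}=(1+O(k^{-1/2}))Q$ and $H_{N,k}\le CQ^2$. For $k\ge2$, the first inequality in \eqref{eq:low} gives $\sqrt\theta/(1+b)\le C(\Delta_{N,k}+\theta)\le C\Delta_{N,k}$, and therefore $\Delta_{N,k}\ge cQ$. Pinsker's inequality and \eqref{eq:Q} now yield \eqref{eq:A2}. \qed

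\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The effect of a resonant frequency}

\begin{lemma}\label{lem:res}
Let $\phi$ be non-lattice and fix $t<t_*$. Suppose that $u_j\to\infty$, $\psi(u_j)\to0$ and $\psi'(u_j)=0$. With $n_j:=\lceil1/\psi(u_j)\rceil$,
\[ \liminf_{j\to\infty}\ u_jn_j\int_0^1\sd\big(h_{n_j}(Y-x)\big)\dint x>0 . \]
\end{lemma}
\begin{proof}
Write $u=u_j$ and $n=n_j$. Then $n\psi(u)\to1$ and $|f(u)|^n\to e^{-1/2}$. Fix a smooth function $\chi$ supported in $[0,1]$ with integral $1$, and let $\hat\chi(v):=\int\chi(x)e^{-ivx}\dint x$. Consider the random variable
\[ I:=\int_0^1\chi(x)e^{iux}\big(h_n(Y-x)-\E h_n(Y-x)\big)\dint x . \]
By Minkowski's inequality it suffices to show that $\liminf un\|I\|_2>0$.

Since $\beta>0$, Fourier inversion gives, for every $y\in\R$,
\[ \int\chi(x)e^{iux}w_\beta(y-x)\dint x=\frac1{2\pi}\int_\R\frac{\hat\chi(v)\,e^{i(u+v)y}}{\beta-i(u+v)}\dint v . \]
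Put $\zeta(s):=e^{isY}-f(s)$, so that $\|\zeta(s)\|_2^2=\psi(s)$. Insert $y=Y+S_n$, average over $S_n$ and subtract the mean. With $v=z/\sqrt n$ throughout, this gives
\[ J:=\frac{2\pi n(\beta-iu)}{f(u)^n}\,I=\int_\R\Lambda(z)\sqrt n\,\zeta(u+v)\dint z,\qquad
\Lambda(z):=\hat\chi(v)\frac{\beta-iu}{\beta-i(u+v)}\Big(\frac{f(u+v)}{f(u)}\Big)^n . \]
We must show that $\liminf\|J\|_2>0$. Fix $A>0$ and split the integral at $|z|=A$.

\emph{The range $|z|\le A$.} The real part of $f'(u)\overline{f(u)}$ is $-\psi'(u)/2=0$. Since $\E Y=0$, its imaginary part is $-\E[Y(1-\cos u(Y-Y'))]$, which is $O(\psi(u)^{3/4})=O(n^{-3/4})$ by H\"older's inequality. Also $f''(u)\overline{f(u)}=-\E[Y^2e^{iu(Y-Y')}]\to-\sigma^2$ by the Cauchy--Schwarz inequality, and $f'''$ is bounded. Hence
\[ \frac{f(u+v)}{f(u)}=1-\frac{\sigma^2z^2}{2n}+o(1/n), \]
and $\Lambda(z)\to e^{-\sigma^2z^2/2}$ uniformly on $[-A,A]$. In $L^2$ we have
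\[ \sqrt n\,\zeta(u+v)=\sqrt n\,\zeta(u)+z\zeta'(u)+O(z^2/\sqrt n),\qquad \|\sqrt n\,\zeta(u)\|_2\to1,\qquad\|\zeta'(u)\|_2\le\sigma . \]
The term linear in $z$ contributes $o(1)$, because the limit of $\Lambda$ is even. So the norm of this part of $J$ tends to $\int_{-A}^Ae^{-\sigma^2z^2/2}\dint z$.

\emph{The range $|z|>A$.} The product of the first two factors of $\Lambda$ has modulus at most $|\hat\chi(v)|(1+|v|/\beta)\le C(1+|v|)^{-2}$. By \eqref{eq:subadd}, $\psi(u+v)\ge\psi(v)/2-\psi(u)$, and thus
\[ |f(u+v)|^n\sqrt{n\psi(u+v)}\le Ce^{-n\psi(u+v)/4}\le Ce^{-n\psi(v)/8}. \]
So the norm of this part of $J$ is at most
\[ C\sqrt n\int_{A/\sqrt n}^\infty(1+v)^{-2}e^{-n\psi(v)/8}\dint v . \]
The range $v\le1$ contributes at most $C\int_A^\infty e^{-cz^2}\dint z$. For $l\in\N$, let $v_l$ minimize $\psi$ on $[l,l+1]$. On that interval $c(v-v_l)^2\le\psi(v-v_l)\le4\psi(v)$, so it contributes at most $Cl^{-2}e^{-n\psi(v_l)/16}$. Each $\psi(v_l)$ is positive, so the sum over $l$ tends to zero by dominated convergence. Taking $A$ large completes the proof.
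\end{proof}

\subsection{Proof of the theorem}
Relative entropy with respect to a product measure is superadditive, so $H_{N,k}\ge kH_{N,1}$ and it suffices to treat $k=1$. Since $a(N)\ge a(1)/\sqrt N$, the hypothesis implies that $\phi$ is not lattice. Suppose that the conclusion fails. Then for some $M<\infty$ the measurable set
\[ \mathcal G:=\big\{s\in(0,t'):H_{N,1}(s)\le Ma(N)^2/N\text{ for all }N\big\} \]
has positive measure. Fix a Lebesgue density point $t\in(0,t')$ of $\mathcal G$; all notation below refers to this $t$. By Lemma \ref{lem:basic}, $\eps_N(t)\ge c\eps_N(t')$. So there are integers $M_j$ with $a(M_j)/\eps_{M_j}\to0$.

We first choose the frequencies. Let $u_j'$ attain the maximum defining $\eps_{M_j}$, and put $x_j:=1/\psi(u_j')$. Every rate $r$ satisfies $r(x_j)\le\sqrt{1+M_j/x_j}\;r(M_j)$, that is, $u_j'r(x_j)\le r(M_j)/\eps_{M_j}$. Taking $r=\eps$ and $r=a$ gives
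\[ u_j'\eps_{x_j}\le1,\qquad u_j'a(x_j)\to0 . \]
The second relation implies $u_j'^2\psi(u_j')\to0$. Thus $\psi(u_j')\to0$, and $u_j'\to\infty$ because $\phi$ is not lattice. Let $u_j$ minimize $\psi$ on $[u_j'-1,u_j'+1]$. By Lemma \ref{lem:basic}, $c(u_j-u_j')^2\le4\psi(u_j')\to0$. So the minimum is eventually interior, and $\psi'(u_j)=0$. Put $N_j:=\lceil1/\psi(u_j)\rceil+1\ge x_j$. Since rates are non-increasing,
\begin{equation}\label{eq:choice}
\eps_{N_j}=O(1/u_j),\qquad a(N_j)=o(1/u_j).
\end{equation}

We now bound the integral in Lemma \ref{lem:res} from above. Let $N$ be large, $x\in[0,1]$ and $s:=t+x/N$. As in \eqref{eq:Rk}, the density of $\mu^{N\to1}_{\phi,s}$ with respect to $\gamma_t$ is $R:=h_{N-1}(Y-x)/h_N(-x)$. Lemma \ref{lem:local} gives $h_N(-x)\asymp N^{-1/2}$ and $R\le C$, so that $\|R-1\|_2\le C\|\sqrt R-1\|_2$. The last norm is the Hellinger distance between $\mu^{N\to1}_{\phi,s}$ and $\gamma_t$. The squared Hellinger distance is at most the relative entropy. Moreover, the entropy of $\gamma_s$ relative to $\gamma_t$ is $O((s-t)^2)$, as $\log Z$ and $s\mapsto\beta_s$ are smooth. The triangle inequality therefore gives
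\[ \sd\big(h_{N-1}(Y-x)\big)\le\frac C{\sqrt N}\Big(\sqrt{H_{N,1}(s)}+\frac1N\Big). \]
If $s\in\mathcal G$, the right-hand side is at most $Ca(N)/N$. For every $x\in[0,1]$ it is at most $C\eps_N(t)/N$, by Theorem \ref{thm:A} and Lemma \ref{lem:basic} applied on $[t,t']$. Since $t$ is a density point, the set of $x\in[0,1]$ with $s\notin\mathcal G$ has measure $o(1)$. By \eqref{eq:choice},
\[ \int_0^1\sd\big(h_{N_j-1}(Y-x)\big)\dint x\le\frac{Ca(N_j)+o(\eps_{N_j})}{N_j}=o\Big(\frac1{u_jN_j}\Big). \]
This contradicts Lemma \ref{lem:res} and proves the first assertion.

In the equivalence, (1) implies (2) by Theorem \ref{thm:A}, the finitely many entropies with $N<N_0$ being finite. Clearly (2) implies (3). Finally, (3) implies (1) by the first assertion with $a(x)=x^{-1/2}$. \qed

\subsection{Proof of Corollary \ref{cor:three}}
Suppose that $\phi$ takes finitely many values on $D_\phi$, each with $\gamma_t$-probability at least $p>0$. Since $R_1$ is a function of $\phi(X_1)$, we have $H_{N,1}\le\|R_1-1\|_2^2\le\Delta_{N,1}^2/p$. For such potentials the conclusion of Theorem \ref{thm:B} therefore implies $\limsup_N\sqrt N\Delta_{N,1}(t)/a(N)=\infty$.

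For the potential of the corollary we have $t_*=\tc$ and, for each $t$,
\[ \psi_t(2\pi u)\asymp\langle u\rangle^2+\langle u\xi\rangle^2 . \]
It is lattice exactly when $\xi$ is rational. If $q$ is an integer nearest to $u$, then $\langle q\xi\rangle\le\langle u\xi\rangle+\xi\langle u\rangle$. So for irrational $\xi$ the potential is Diophantine exactly when $\xi$ is badly approximable. The first point now follows from Theorems \ref{thm:A} and \ref{thm:B}.

For the second point, choose the partial quotients of $\xi$ successively so large that the denominators $q_j$ of its convergents satisfy $a(q_{j+1})\le1/(jq_j)$. Take $N=q_{j+1}$. Since $\langle q_j\xi\rangle\le1/q_{j+1}$, we have $N\psi_t(2\pi q_j)\le C$. Hence $\eps_N(t)\ge c/q_j\ge cj\,a(N)$, and Theorem \ref{thm:B} applies with every $t'<\tc$. \qed

\section{Proof of Theorem \ref{thm:C}: the $t\ge t_*$ case}\label{sec:C}

The definitions of $S_N$ and $R_k$, and \eqref{eq:DH}, remain valid here, although now $\E Y=t_*-t\le0$.

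\subsection{The case $\am\ge0$}
Here $t_*=\tc$ and $\gamma_t$ is uniform on $D_\phi$. With $p:=\P(S_N\le0)$ we have $\Var R_N=1/p-1$, so $H_{N,k}\le k/(pN)$ by Lemma \ref{lem:hoeff}. Feige's inequality \cite[Theorem 1]{Fg} states that a sum $S$ of independent non-negative variables with means at most $1$ satisfies $\P(S<\E S+\delta)\ge\min(\frac\delta{1+\delta},\frac1{13})$ for all $\delta>0$. Apply it with $\delta=1/2$ to $\phi(X_i)/\tc$, $2\le i\le N$. This gives $p\ge\frac1{13}\P(\phi(X_1)\le\tc/2)>0$, which proves the entropy bound.

Let $t>\tc$. If $\am>0$, then $\Delta_{N,k}\le\Delta_{N,N}=2(1-p)$ decays exponentially by Chernoff's bound. Conversely, $\Delta_{N,1}\ge\P(\phi(X_1)>tN)$. Exponential decay of $\Delta_{N,1}$ therefore forces $\phi(X_1)$ to have an exponential moment, that is, $\am>0$.

\subsection{The case $\am<0$}
Now $\E e^{\lambda\phi(X_1)}=\infty$ for all $\lambda>0$. The Cram\'er rate function of $\phi(X_1)$ therefore vanishes on $[t_*,\infty)$. It is convex and finite on $(0,\infty)$, hence continuous there. Cram\'er's theorem on $\R$, which requires no moment assumption \cite[Theorem 2.2.3]{DZ}, gives $\P(-\delta N<S_N<0)=e^{-o(N)}$ for each $\delta>0$. Thus $R_N\le e^{\beta\delta N+o(N)}$ for each $\delta>0$, and $H_{N,N}=o(N)$. By superadditivity, $H_{N,k}\le H_{N,N}/\lfloor N/k\rfloor\to0$.

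For the example we choose integers $10=L_1<L_2<\cdots$ inductively. Let $\phi(s)=s$ on $[0,1)$. On consecutive half-open intervals $I_1,I_2,\dots$ to the right of $[0,1)$, of lengths $e^{L_j}/L_j^3$, let $\phi$ increase affinely from $L_j$ to $L_j+1$. Put $\phi=\infty$ on $(-\infty,0)$. For any choice of the $L_j$, this is a regular potential with $\am=-1$ and
\[ t_*\le\frac{1+\sum_{L\ge10}(L+1)/L^3}{1-e^{-1}}<2 . \]
Let $\phi_j$ agree with $\phi$ on $[0,1)\cup I_1\cup\dots\cup I_j$ and be infinite elsewhere. It is bounded on its domain, and its critical value exceeds $3$. By Theorem \ref{thm:A}, the mean of $\phi_j$ under $\mu^{N\to1}_{\phi_j,3}$ tends to $3$. Choose $N_j\ge j$ so that this mean is at least $5/2$ and $a(N_j)\le1/(j(L_j+1))$. Then choose $L_{j+1}>L_j+3N_j$, so that $B^{N_j}_{\phi,3}=B^{N_j}_{\phi_j,3}$. The function $\min(\phi,L_j+1)$ has mean at least $5/2$ under $\mu^{N_j\to1}_{\phi,3}$, and at most $t_*<2$ under $\gamma_3$. Therefore
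\[ \Delta_{N_j,1}(3)\ge\frac1{2(L_j+1)}\ge\frac j2\,a(N_j), \]
which completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{BW} F. Barthe and P. Wolff. Volume properties of high-dimensional Orlicz balls. arXiv:2106.01675.
\bibitem{Bo} S. G. Bobkov. Central limit theorem and Diophantine approximations. arXiv:1706.09643.
\bibitem{Cs} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.
\bibitem{DZ96} A. Dembo and O. Zeitouni. Refinements of the Gibbs conditioning principle. \emph{Probab. Theory Related Fields} 104 (1996), 1--14.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd ed., Springer, 1998.
\bibitem{DF} P. Diaconis and D. Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.
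\bibitem{DF2} P. Diaconis and D. Freedman. Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. \emph{J. Theoret. Probab.} 1 (1988), 381--410.
\bibitem{Fg} U. Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.} 35 (2006), 964--984.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. 2nd ed., Wiley, 1971.
\bibitem{Ha} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977), 197--211.
\bibitem{Ho} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.
\bibitem{Jo} O. Johnson. Entropy and a generalisation of ``Poincar\'e's Observation''. arXiv:math/0201273.
\bibitem{JP} S. G. G. Johnston and J. Prochno. A Maxwell principle for generalized Orlicz balls. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023), 1223--1247. arXiv:2012.11568.
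\bibitem{KP} Z. Kabluchko and J. Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. arXiv:2007.05247.
\bibitem{La} D. Lacker. Quantitative approximate independence for continuous mean field Gibbs measures. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{NR} A. Naor and D. Romik. Projecting the surface measure of the sphere of $\ell_p^n$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 241--261.
\bibitem{Pe} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{RR} S. T. Rachev and L. R\"uschendorf. Approximate independence of distributions on spheres and their stability properties. \emph{Ann. Probab.} 19 (1991), 1311--1337.
\bibitem{Ru} W. Rudin. \emph{Real and Complex Analysis}. 3rd ed., McGraw-Hill, 1987.
\end{thebibliography}
\end{document}
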